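\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remk}[thm]{Remark}

\newcommand{\A}{\boldsymbol{A}}
\newcommand{\B}{\boldsymbol{B}}
\newcommand{\C}{\boldsymbol{C}}
\newcommand{\D}{\boldsymbol{D}}
\newcommand{\sbS}{\boldsymbol{S}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\inv}{{\sim}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Epimorphisms and Prime Filters]{Epimorphisms and\\ Ascending Chains of Prime Filters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Epimorphism, Heyting algebra, Brouwerian algebra, prime filter, finite depth, residuated lattice, Sugihara monoid, Beth definability.}

\begin{abstract}
G.~Bezhanishvili, Moraschini and Raftery proved that every variety of Heyting or Brouwerian algebras of finite depth has surjective epimorphisms. A short proof is given here, using only the prime filter theorem and the description of congruences by filters. It shows more: in any variety of Heyting or Brouwerian algebras, a member with a proper epic subalgebra has an infinite ascending chain of prime filters. The method also covers all varieties of G\"odel algebras, relative Stone algebras, Sugihara monoids and positive Sugihara monoids. The verification of the same authors' locally finite counter-example is shortened as well.
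\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $\K$ be a variety of algebras. A homomorphism $h\colon\A\to\B$ between members of $\K$ is a \emph{$\K$--epimorphism} if any two homomorphisms from $\B$ to a member of $\K$ that agree on $h[A]$ are equal. When every such $h$ is onto, $\K$ has the \emph{epimorphism surjectivity (ES) property}. Boolean algebras have this property, while rings and distributive lattices do not.

The property is of interest in logic because, if $\K$ algebraizes a logic, then $\K$ has the ES property exactly when that logic has the \emph{infinite Beth property}: every implicit definition of a set of variables can be made explicit \cite[Thm.~3.17]{BH06}. The \emph{finite Beth property}, which concerns finite sets of variables, corresponds in the same way to the \emph{weak ES property}, where surjectivity is demanded only if $\B$ is generated by $h[A]$ and finitely many further elements.

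By an argument of Kreisel \cite{Kre60}, all varieties of Heyting or Brouwerian algebras have the weak ES property. G.~Bezhanishvili, Moraschini and Raftery showed that the ES property can fail in such a variety, and their main positive result is the following \cite[Thms.~5.3, 5.4]{BMR17}.

\begin{thm}\label{main}
If $\K$ is a variety of Heyting algebras or of Brouwerian algebras, and $\K$ has finite depth, then every $\K$--epimorphism is surjective.
\end{thm}

The proof in \cite{BMR17} is an induction on depth, carried out in Esakia spaces. It draws on the ES property of the variety of all Heyting algebras, and on the fact that, in a space of finite depth, the points of depth less than $n$ form a closed set. Two configurations of points are treated in turn, and the Brouwerian case is deduced afterwards by adjoining least elements.

Moraschini, Raftery and Wannenburg \cite{MRW21} extended the theorem to a class of non-integral residuated lattices. They too use Esakia duality, together with Campercholi's reduction of the ES property to finitely subdirectly irreducible algebras \cite[Thm.~6.8]{Cam18}. For finitely generated varieties, Moraschini and Wannenburg \cite{MW20} obtained a brief proof by combining that reduction with Kreisel's theorem.

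The proof offered here needs none of these tools, and it treats Heyting and Brouwerian algebras at once. Its one idea (Lemma~\ref{key}) is that an epimorphism which misses an element $b$ remains non-surjective modulo a suitable prime filter containing $b$. Repeating this step produces an infinite ascending chain of prime filters, which finite depth forbids.

The closest precedent known to us is in the work of Carai, Kurtzhals and Moraschini on the weak ES property \cite[Sec.~3]{CKM25}. They also pass to quotients, and they use the fact that a proper subalgebra meeting each class of a congruence exactly once is a retract, and so cannot be epic. The last step of our lemma is a form of that observation. Their quotient is chosen by maximizing a congruence, and remains proper by construction. Ours comes from the usual separation of an element from a sublattice by a prime filter, and it is the epimorphism condition that keeps it proper. We have not found this argument in the literature.

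Sections~\ref{filters} and~\ref{proof} contain the whole proof of Theorem~\ref{main}. The remaining sections give short proofs of the other principal results of \cite{BMR17}: the counter-example (Section~\ref{example}), the extension to additional operations (Section~\ref{nonintegral}), and the theorems on G\"odel algebras and Sugihara monoids (Section~\ref{sugihara}).

\section{Filters and Depth}\label{filters}

A \emph{Brouwerian algebra} $\B=\langle B;\to,\wedge,\vee,\top\rangle$ is a lattice with greatest element $\top$ in which $x\wedge y\leq z$ iff $x\leq y\to z$. Such a lattice is distributive. A \emph{Heyting algebra} has, in addition, a distinguished least element $\bot$. We write $x\leftrightarrow y$ for $(x\to y)\wedge(y\to x)$.

A \emph{filter} is a non-empty up-set closed under $\wedge$, and an \emph{ideal} is a possibly empty down-set closed under $\vee$. A filter is \emph{prime} if its complement is an ideal. As in \cite{BMR17}, the improper filter counts as prime. Pre-images of prime filters under homomorphisms are clearly prime. We use two textbook facts about a Brouwerian or Heyting algebra $\B$ (see \cite{BD74}).

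\begin{itemize}
\item[(F1)] For each filter $F$, the relation $x\leftrightarrow y\in F$ is a congruence, whose class at $\top$ is $F$.
\item[(F2)] If $J$ is an ideal and $b\in B\smallsetminus J$, then some prime filter contains $b$ and is disjoint from $J$.
\end{itemize}
The quotient in (F1) is denoted by $\B/F$ and its elements by $x/F$. If $\A$ is a subalgebra of $\B$, then $\A/F$ denotes its image in $\B/F$.

The \emph{depth} of $\B$ is the supremum of the sizes of finite chains of proper prime filters of $\B$. A variety has \emph{finite depth} if the depths of its members have a finite bound.

\section{Epimorphisms in Varieties of Finite Depth}\label{proof}

A subalgebra $\A$ of $\B\in\K$ is \emph{$\K$--epic} if the inclusion map is a $\K$--epimorphism. The image of a $\K$--epimorphism is $\K$--epic, so $\K$ has the ES property iff none of its members has a proper $\K$--epic subalgebra. In this section, $\K$ is any variety of Heyting algebras or of Brouwerian algebras.

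\begin{lem}\label{key}
Let $\A$ be a proper $\K$--epic subalgebra of $\B\in\K$. Then $\B$ has a prime filter $P\neq\{\top\}$ such that $\A/P$ is a proper $\K$--epic subalgebra of $\B/P$.
\end{lem}

\begin{proof}
Choose $b\in B\smallsetminus A$. The ideal
\[
J=\{x\in B: x\leq a\leq b\text{ for some }a\in A\}
\]
omits $b$, so by (F2), some prime filter $P$ contains $b$ and is disjoint from $J$. As $b\notin A$, we have $b\neq\top$, so $P\neq\{\top\}$. As $P\cap J=\emptyset$, the filter
\[
Q=\{x\in B: a\leq x\text{ for some }a\in A\cap P\}
\]
omits $b$.

Two homomorphisms on $\B/P$ that agree on $A/P$ lift to homomorphisms on $\B$ that agree on $A$, so $\A/P$ is $\K$--epic in $\B/P$. Suppose that $A/P=B/P$. If $a,a'\in A$ and $a/P=a'/P$, then $a\leftrightarrow a'\in A\cap P\subseteq Q$. Therefore,
\[
h(a/P)=a/Q\qquad(a\in A)
\]
defines a homomorphism $h\colon\B/P\to\B/Q$. Now $x\mapsto h(x/P)$ and $x\mapsto x/Q$ are homomorphisms from $\B$ to $\B/Q\in\K$ that agree on $A$. The first sends $b$ to the top element, because $b\in P$. The second does not, because $b\notin Q$. This contradicts the assumption that $\A$ is $\K$--epic.
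\end{proof}

\begin{thm}\label{chain}
If $\B\in\K$ has a proper $\K$--epic subalgebra, then $\B$ has an infinite strictly ascending chain of prime filters.
\end{thm}

\begin{proof}
Starting from $\B_0=\B$, apply Lemma~\ref{key} repeatedly to obtain algebras $\B_{n+1}=\B_n/P_n$, where $P_n\neq\{\top\}$ is a prime filter of $\B_n$. The pre-image $F_n$ of $P_n$ under the surjection $\B\to\B_n$ is a prime filter of $\B$. It is also the pre-image of $\{\top\}$ under $\B\to\B_{n+1}$. Since $\{\top\}\subsetneq P_{n+1}$, it follows that $F_n\subsetneq F_{n+1}$ for all $n$.
\end{proof}

An algebra of finite depth has no such chain, so Theorem~\ref{main} is proved.

\medskip

We record the usual consequences. \emph{J\'onsson's Theorem} \cite{Jon67} says that, if the variety $\V(\C)$ generated by an algebra $\C$ is congruence distributive, then its finitely subdirectly irreducible (FSI) members are homomorphic images of subalgebras of ultrapowers of $\C$. It applies to all algebras with a lattice reduct.

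\begin{cor}
Every finitely generated variety of Heyting or Brouwerian algebras has the ES property. Every super-intuitionistic or positive super-intuitionistic logic whose variety is finitely generated, or has finite depth, has the infinite Beth property.
\end{cor}

\begin{proof}
Let $\C$ be finite and let $P$ be a proper prime filter of $\B\in\V(\C)$. Then $\B/P$ is FSI, so it is finite, by J\'onsson's Theorem. Thus, only finitely many filters contain $P$, and Theorem~\ref{chain} applies. The second claim follows from the first and Theorem~\ref{main}, by \cite[Thm.~3.17]{BH06}.
\end{proof}

\begin{remk}
Theorem~\ref{chain} puts no restriction on $\K$, and the proof uses only homomorphisms into quotients of $\B$. It therefore gives information about individual algebras of infinite depth, whenever their prime filters satisfy the ascending chain condition.
\end{remk}

\section{The Counter-Example Revisited}\label{example}

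The following algebra and subalgebra come from \cite[Sec.~6]{BMR17}, as does the use of incomparable pairs. Our only change is to replace the case analysis of kernels by an observation about generators.

Let $\D$ be the Brouwerian algebra with elements $\top$ and $b_i,c_i,d_i$ ($i\in\omega$), where $d_0<\top$, the elements $b_i$ and $c_i$ are incomparable, and
\[
b_i\vee c_i=d_i,\qquad b_i\wedge c_i=d_{i+1}.
\]
Alternatively, let $\D$ be the Heyting algebra obtained from it by adding a least element $\bot$. The argument is the same in both cases. We have
\begin{equation}\label{table}
b_i\to c_i=b_i\to d_{i+1}=c_i,\qquad c_i\to b_i=c_i\to d_{i+1}=b_i.
\end{equation}
In all other cases, $x\to y$ is $\top$ if $x\leq y$, and is $y$ otherwise. So, the elements $b_i$ and the constants form a proper subalgebra $\A$ of $\D$.

\begin{thm}[{\cite[Thm.~6.1, Cor.~6.2]{BMR17}}]
The variety $\V(\D)$ is locally finite and lacks the ES property.
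\end{thm}

\begin{proof}
A subset of $D$ is a subuniverse if it contains the constants and includes $\{b_i,c_i,d_i,d_{i+1}\}$ whenever it contains $b_i$ or $c_i$. Hence, the $n$--generated subalgebras of $\D$ have at most $4n+2$ elements. A uniform bound of this kind makes $\V(\D)$ locally finite.

Each element of $\D$ is incomparable with at most one other. This is expressed by the positive universal sentence
\[
\forall x,y,z\;(x\leq y\text{ or }y\leq x\text{ or }x\leq z\text{ or }z\leq x\text{ or }y=z),
\]
so it holds in every FSI member of $\V(\D)$, by J\'onsson's Theorem.

We show that $\A$ is $\V(\D)$--epic in $\D$. Let $f,g\colon\D\to\C\in\V(\D)$ be homomorphisms that agree on $A$. By subdirect decomposition, we may assume that $\C$ is subdirectly irreducible. If $f(b_k)=\top$ for all $k$, then $f$ and $g$ send every element other than $\bot$ to $\top$, so $f=g$. Otherwise, fix $k$ with $f(b_k)\neq\top$, and let $j>k$. As $b_j,c_j\leq b_k$, none of $f(b_j)$, $f(c_j)$, $g(c_j)$ is $\top$. By (\ref{table}), both $f(c_j)$ and $g(c_j)$ are incomparable with $f(b_j)=g(b_j)$, so they are equal. But $A\cup\{c_j:j>k\}$ generates $\D$, because $d_i=b_i\vee c_i$ and $c_i=b_i\to d_{i+1}$ for all $i$. Thus, $f=g$.
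\end{proof}

The displayed sentence also shows that $\V(\D)$ has \emph{width} at most $2$, i.e., that no FSI member has three pairwise incomparable prime filters. Indeed, each of three such filters would contain an element outside the other two, and these elements would be pairwise incomparable. In view of Kreisel's theorem, $\V(\D)$ separates the ES property from the weak one, as conjectured in \cite{BH06} and first proved in \cite{BMR17}.

\section{Non-Integral Varieties}\label{nonintegral}

A \emph{commutative residuated lattice} $\B=\langle B;\cdot,\to,\wedge,\vee,e\rangle$ is a lattice and a commutative monoid with identity $e$, in which $x\cdot y\leq z$ iff $x\leq y\to z$. It is \emph{subidempotent}, or an \emph{SRL}, if $x\cdot x=x$ for all $x\leq e$. In that case, $B^-=\{x\in B:x\leq e\}$ is the universe of a Brouwerian algebra $\B^-$, with implication $(x\to y)\wedge e$. The following replaces (F1); see \cite[Secs.~4, 5]{MRW21}.

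\begin{itemize}
\item[(F1$'$)] For each filter $F$ of $\B^-$, the relation $(x\leftrightarrow y)\wedge e\in F$ is a congruence of $\B$, whose class at $e$ meets $B^-$ in $F$.
\end{itemize}
We again denote the quotient by $\B/F$. An \emph{expanded SRL} is an SRL with a possibly empty family of further operations, all compatible with its congruences. It is \emph{negatively generated} if it is generated by $B^-$. Brouwerian and Heyting algebras are the basic examples, with $\cdot=\wedge$ and $e=\top$.

\begin{thm}\label{general}
Let $\K$ be a variety of expanded SRLs, and let $\A$ be a proper $\K$--epic subalgebra of a negatively generated algebra $\B\in\K$. Then
\begin{enumerate}
\item[(i)] $\B^-$ has a prime filter $P\neq\{e\}$ such that $\A/P$ is a proper $\K$--epic subalgebra of $\B/P$;
\item[(ii)] $\B^-$ has an infinite strictly ascending chain of prime filters.
\end{enumerate}
\end{thm}

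\begin{proof}
As $B^-$ generates $\B$, there exists $b\in B^-\smallsetminus A$. Define $J$, $P$ and $Q$ inside $\B^-$ as in Lemma~\ref{key}, using $A\cap B^-$ in place of $A$. If $a,a'\in A$ and $a/P=a'/P$, then $(a\leftrightarrow a')\wedge e\in A\cap P\subseteq Q$. The rest of that proof now gives (i), with $e$ in place of $\top$.

A surjective homomorphism $\B\to\C$ maps $\B^-$ homomorphically onto $\C^-$, so $\C$ is again negatively generated. We may therefore iterate (i), and (ii) follows as in Theorem~\ref{chain}.
\end{proof}

\begin{cor}
A variety of Brouwerian algebras with additional compatible operations has the ES property, provided that the Brouwerian reducts of its members have finite depth.
\end{cor}

For finitely generated varieties, this is in \cite[Sec.~7]{BMR17}. The main theorem of \cite{MRW21} assumes finite depth and negative generation only of the FSI members of a variety of SRLs (possibly with involution or bounds). It follows from Theorem~\ref{general}(ii) once Campercholi's reduction has supplied an FSI algebra $\B$.

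\section{Sugihara Monoids and G\"odel Algebras}\label{sugihara}

\emph{G\"odel algebras} and \emph{relative Stone algebras} are the subdirect products of totally ordered Heyting and Brouwerian algebras, respectively. A \emph{Sugihara monoid} is a distributive commutative residuated lattice satisfying $x\cdot x=x$, with a unary operation $\inv$ such that $\inv\inv x=x$ and $x\to\inv y=y\to\inv x$. The operation $\inv$ reverses order, and it is compatible, as $\inv x=x\to\inv e$. A Sugihara monoid is \emph{odd} if $\inv e=e$. A \emph{positive Sugihara monoid} is a subalgebra of the $\inv$--free reduct of a Sugihara monoid.

We need the standard description of these algebras, which goes back to Dunn \cite{Dun70}; see also \cite[Sec.~5]{MRW19}. Every Sugihara monoid is a subdirect product of totally ordered ones, and in the latter,
\begin{equation}\label{ops}
x\to y=\begin{cases}\inv x\vee y&\text{if }x\leq y,\\ \inv x\wedge y&\text{otherwise,}\end{cases}
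\qquad\qquad x\cdot y=\inv(x\to\inv y).
\end{equation}
Conversely, (\ref{ops}) makes an odd Sugihara monoid out of any chain with an order-reversing involution $\inv$ that has a fixed point $e$.

Applied to $e\to e=e$ and $e\to y=y$, the formulas (\ref{ops}) give
\begin{equation}\label{gap}
\inv e\leq e,\qquad\text{and}\qquad y\leq\inv e\ \text{ whenever }y<e.
\end{equation}
They also give $(x\to e)\to e=\inv x\to e=x$ for $x>e$. Hence, the identity
\[
x=(x\wedge e)\cdot\bigl(((x\vee e)\to e)\to e\bigr)
\]
holds in totally ordered Sugihara monoids, and so in all Sugihara monoids and positive ones. Since $(x\vee e)\to e\leq e$, these algebras are negatively generated.

All four kinds of algebra satisfy $((x\to y)\wedge e)\vee((y\to x)\wedge e)=e$. Consequently, for such an algebra $\B$, the quotient $\B/P$ is totally ordered whenever $P$ is a prime filter of $\B^-$.

\begin{lem}\label{odd}
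Let $\C$ be a totally ordered Sugihara monoid or positive Sugihara monoid, and $P\neq\{e\}$ a filter of $\C^-$. Then $\C/P$ is an odd Sugihara monoid, or the $\inv$--free reduct of one.
\end{lem}

\begin{proof}
If $\C$ is a Sugihara monoid, then $\inv e\in P$, by (\ref{gap}), so $\C/P$ is odd.

In the positive case, let $\C$ be a subreduct of a Sugihara monoid $\sbS$. The down-set generated by the chain $C^-\smallsetminus\{e\}$ is an ideal of $\sbS^-$ omitting $e$, so (F2) supplies a prime filter $R$ of $\sbS^-$ with $C\cap R=\{e\}$. Then $\C$ embeds into $\sbS/R$, and we may assume that $\sbS$ is totally ordered. If $P'$ is the filter of $\sbS^-$ generated by $P$, then $C\cap P'=P$, so $\C/P$ embeds into $\sbS/P'$, which is odd, by the first case. Its image is closed under $\inv$, because there $\inv x=x\to e$.
\end{proof}

The next theorem was proved in \cite[Secs.~5, 8]{BMR17}, with the help of category equivalences, classifications of subvarieties and amalgamation results. Wannenburg and Raftery \cite{WR24} later extended it to all varieties of negatively generated semilinear De Morgan monoids or Dunn monoids. The proof below ends by doubling an element of a chain, which is a familiar device.

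\begin{thm}
The ES property holds in each variety $\K$ of G\"odel algebras, of relative Stone algebras, of Sugihara monoids, or of positive Sugihara monoids.
\end{thm}

\begin{proof}
Suppose not. Two applications of Theorem~\ref{general}(i) yield a totally ordered $\C\in\K$ and a filter $P\neq\{e\}$ of $\C^-$ such that $\B=\C/P$ has a proper $\K$--epic subalgebra $\A$. By Theorem~\ref{general}(ii), the chain $\B$ is infinite. In the last two cases, Lemma~\ref{odd} shows that $\B$ is odd, with $\inv x=x\to e$ as a term operation.

Consider the totally ordered algebras of the same kind as $\B$: Heyting, Brouwerian, or odd Sugihara, as the case may be. An order embedding between two of them is a homomorphism if it preserves the constants and, in the Sugihara cases, $\inv$. Their finitely generated subalgebras are finite, and every nontrivial finite one embeds into the infinite algebra $\B$. They therefore all belong to $\K$.

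Choose $b\in B\smallsetminus A$, so that $b$ is not a constant. Enlarge $\B$ by inserting a new element $b'$ immediately below $b$. In the Sugihara cases, where $\inv b\notin A$ and $\inv b\neq b$, insert also a new element $\inv b'$ immediately above $\inv b$. The result is an algebra $\B'\in\K$. The map that sends $b$ to $b'$ (and $\inv b$ to $\inv b'$), fixing all other elements, is an embedding of $\B$ into $\B'$. It agrees with the inclusion map on $A$ but not at $b$, a contradiction.
\end{proof}

\end{document}
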